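\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Gravitational instantons and their embedding class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non--flat anti--self--dual Ricci--flat Riemannian four--manifold cannot be isometrically embedded, even locally, in a flat seven--dimensional space of any signature. It follows that the Taub--NUT and Eguchi--Hanson metrics have local embedding class four, which settles two cases left open by Dunajski and Tod. We also rule out isometric immersions in Euclidean $\R^7$ for the Taub--bolt, Chen--Teo and Li--Sun instantons, and for LeBrun's metrics on $\mathcal{O}(-k)$ with $k>1$. The Taub--NUT and Taub--bolt instantons embed globally in $\R^8$, and this dimension is optimal.
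\end{abstract}

\section{Introduction}
A gravitational instanton is a complete, non--compact Riemannian four--manifold $(M,g)$ with square--integrable curvature which solves the Einstein or the Einstein--Maxwell equations. We shall ask how many dimensions are needed to realise it as a submanifold of a flat space $\R^{p,q}$. All manifolds are connected, and all maps are smooth.
\begin{defi}
The embedding class of $(M,g)$ at $x\in M$ is the least $k$ such that a neighbourhood of $x$ embeds isometrically in some $\R^{p,q}$ with $p+q=4+k$. The Euclidean class is defined in the same way with $q=0$.
\end{defi}
By the Janet--Cartan theorem \cite{Ca} both numbers are at most $6$ for analytic metrics, but exact values are scarce. The Euclidean Schwarzschild metric has class $2$, and the review \cite{D} records that the Burns metric has class $3$. The latter result is due to Dunajski and Tod \cite{DT}, who also showed that the class of the Eguchi--Hanson and the anti--self--dual (ASD) Taub--NUT metrics is either $3$ or $4$. Their lower bound comes from the codimension two obstructions of Yakupov and Agaoka \cite{Ag}. Explicit embeddings in higher dimensions are given in \cite{HS, La}. We know of no earlier lower bound greater than $3$ for a gravitational instanton.

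We shall find obstructions in codimension three. The first applies to all non--flat hyper--K\"ahler four--manifolds, whatever their asymptotics.
\begin{theo}\label{thmASD}
Let $(M,g)$ be a non--flat Riemannian four--manifold with ASD Riemann tensor. No open subset of $M$ admits an isometric immersion in $\R^{p,q}$ with $p+q\leq 7$. In particular the Taub--NUT metric has embedding class $4$ at every point, and the Eguchi--Hanson metric has embedding class $4$ at every point off its bolt.
\end{theo}
The second does not need self--duality. Toric instantons and their rod spheres are defined in \S\ref{secrod}.
\begin{theo}\label{thmtoric}
A toric Ricci--flat instanton which has a rod sphere of non--zero self--intersection admits no isometric immersion in Euclidean $\R^7$. This applies to all non--spin toric instantons, among them Taub--bolt, Chen--Teo \cite{CT}, and the instantons of Li and Sun \cite{LS1} with $b_2\geq 3$.

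The least dimension of a Euclidean space which contains the Taub--bolt instanton isometrically is $8$. The same is true for Taub--NUT.
\end{theo}
The third shows that the Burns metric is exceptional within its family of Einstein--Maxwell instantons.
\begin{theo}\label{thmLB}
LeBrun's scalar--flat K\"ahler metric on $\mathcal{O}(-k)\rightarrow\CP^1$ admits an isometric immersion in Euclidean $\R^7$ iff $k=1$.
\end{theo}
The upper bounds are explicit, and we shall start with them.

\section{Examples}\label{secex}
Let $\sigma_i$ be the standard left--invariant one--forms on the unit sphere $S^3\subset\C^2$, and let $e:S^3\rightarrow S^2\subset\R^3$ be the Hopf map. For $Z\in S^3$ we have $|dZ|^2=\frac14(\sigma_1^2+\sigma_2^2+\sigma_3^2)$ and $|de|^2=\sigma_1^2+\sigma_2^2$. The map
\be\label{ansatz}
(r,Z)\mapsto \big(f_1(r)Z,\; f_2(r)e(Z),\; f_3(r)\big)\in\C^2\oplus\R^3\oplus\R
\ee
therefore induces the metric
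\be\label{induced}
({f_1'}^2+{f_2'}^2\pm {f_3'}^2)dr^2+\Big(\frac14f_1^2+f_2^2\Big)(\sigma_1^2+\sigma_2^2)+\frac14f_1^2\sigma_3^2,
\ee
with the upper sign for $\R^8$ and the lower sign for $\R^{7,1}$. Eight--dimensional embeddings of Taub--NUT and Eguchi--Hanson were found in \cite{DT}. We rederive them to keep the paper self--contained.

\subsection{Taub--NUT and Taub--bolt}\label{secTN}
Up to scale, both metrics are given by
\be\label{TB}
g=\frac{dr^2}{U}+4U\sigma_3^2+(r^2-1)(\sigma_1^2+\sigma_2^2),\qquad U=\frac{r^2-2mr+1}{r^2-1}.
\ee
The ASD Taub--NUT metric on $\C^2$ has $m=1$ and $r\geq1$. The Taub--bolt metric \cite{Page} on the blow--up of $\C^2$ at the origin has $m=5/4$ and $r\geq 2$.
\begin{prop}\label{propR8}
Both instantons admit proper isometric embeddings in Euclidean $\R^8$.
\end{prop}
\begin{proof}
The metrics (\ref{induced}) and (\ref{TB}) agree if
\be\label{f3}
f_1=4\sqrt{U},\quad f_2^2=r^2-1-4U,\quad {f_3'}^2=\frac{1-4{U'}^2}{U}-\frac{(r-2U')^2}{r^2-1-4U}.
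\ee
We need to check that $f_2$ and $f_3$ are real. If $m=1$ then
\[
f_2=(r-1)\sqrt{\frac{r+3}{r+1}},\qquad {f_3'}^2=\frac{2r^3+9r^2+24r+29}{(r+1)^3(r+3)}>0.
\]
If $m=5/4$ and $r\geq 2$ then
\[
U'=\frac{5r^2-8r+5}{2(r^2-1)^2}>0,\qquad \frac{1-2U'}{U}=\frac{r^3+2r^2-3r+2}{(r^2-1)(r-\frac12)}>1+\frac2r,
\]
where the last inequality reduces to $r^3-2r^2+7r-2>0$. Thus $0<2U'\leq 1$, and the first term of ${f_3'}^2$ in (\ref{f3}) exceeds $1+2/r$. Moreover $U\leq 1-2/r$, so that $f_2^2\geq r^2-5+8/r>0$ and
\[
\frac{(r-2U')^2}{r^2-1-4U}\leq\frac{r^2}{r^2-5+8/r}<1+\frac2r .
\]
With $r=2+t$ the last step reduces to $2t^3+7t^2+2t+8>0$. In both cases $f_3$ can therefore be chosen smooth and strictly increasing on the closed range of $r$.

Let $s$ be the distance from the nut or the bolt, and set $y=sZ\in\C^2$. The functions $r$ and $f_1/s$ are smooth and even in $s$, so $f_1Z=(f_1/s)y$ and $f_3$ are smooth on $M$. For Taub--bolt $f_2$ and $e$ are smooth on the blow--up. For Taub--NUT $f_2/s^2$ is smooth, and $s^2e$ is quadratic in $y$. Hence (\ref{ansatz}) is smooth on $M$, and isometric by continuity. It is injective, as $f_3$ determines $r$, and then $f_1Z$ determines the point (on the bolt $f_2e$ does). It is proper as $f_2\rightarrow\infty$.
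\end{proof}

\subsection{Eguchi--Hanson}\label{secEH}
With $x=a^4/r^4$ the metric is
\[
g_{EH}=\frac{dr^2}{1-x}+\frac14r^2(1-x)\sigma_3^2+\frac14r^2(\sigma_1^2+\sigma_2^2),\qquad r\geq a.
\]
It agrees with (\ref{induced}), taken with the lower sign, if
\[
f_1=r\sqrt{1-x},\qquad f_2=\frac{a^2}{2r},\qquad {f_3'}^2=\frac{3x(3+x)}{4(1-x)}.
\]
This embeds a neighbourhood of any point with $r>a$ in $\R^{7,1}$.

The embedding is only local, as the level sets of $r$ are copies of $SO(3)$ rather than $S^3$. To obtain a global one, let $(e_1,e_2,e_3)$ be the columns of an element of $SO(3)$, so that $|de_1|^2=\sigma_2^2+\sigma_3^2$ and cyclically. The map $(Be_1,Be_2,De_3,C)$ with
\[
B^2=\frac{r^2(1-x)}{8},\qquad D^2=\frac{r^2(1+x)}{8},\qquad {C'}^2=\frac{5+10x+x^2}{8(1+x)}
\]
induces $g_{EH}$, since $2{B'}^2+{D'}^2+{C'}^2=(1-x)^{-1}$. In terms of $v=Be_1\in T_{e_3}S^2$ it reads $(v, e_3\times v, De_3, C)$, and $r$ is a smooth function of $|v|^2$. It is therefore a global embedding of $M=TS^2$ in Euclidean $\R^{10}$, which is one dimension fewer than in \cite{HS}.

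\section{Anti--self--dual metrics}
\subsection{Mathematical detour: the Gauss and Codazzi equations}
Let $T$ be a tangent space of an oriented Riemannian four--manifold. We identify bivectors, two--forms and skew endomorphisms of $T$, and write $\Lambda^2=\Lambda^+\oplus\Lambda^-$. The subalgebras $\R\oplus\Lambda^+$ and $\R\oplus\Lambda^-$ of $\mbox{End}(T)$ are copies of the quaternions, and each is the commutant of the other. The products $IK$ with $I\in\Lambda^+, K\in\Lambda^-$ are symmetric and trace--free. A bivector $\psi$ is simple iff $|\psi^+|=|\psi^-|$.

If $g$ is Ricci--flat, its curvature operator is $\cR=W^+\oplus W^-$, where $W^\pm$ are symmetric trace--free endomorphisms of $\Lambda^\pm$. Each of $W=W^\pm$ satisfies the Bianchi identity and its Weitzenb\"ock consequence \cite{De}
\be\label{bianchi}
\sum_a\big((\nabla_{e_a}W)\omega\big)e_a=0\quad\mbox{for all}\;\omega\in\Lambda^\pm,\qquad
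\nabla^a\nabla_aW=2\,\mbox{Tr}(W^2)\,\mbox{Id}-6W^2,
\ee
where $e_a$ is an orthonormal basis of $T$. The Riemann tensor is ASD iff $g$ is Ricci--flat and $W^+=0$.

Now let $M$ be isometrically immersed in $\R^{p,q}$ with $p+q=7$. This includes lower dimensions as a special case. The normal space $N$ has an orthonormal basis $n_1,n_2,n_3$ with $\langle n_\alpha,n_\alpha\rangle=\epsilon_\alpha=\pm1$. Let $h$ be the second fundamental form and $H$ its trace. Define the shape operators by $g(A_\nu X,Y)=\langle h(X,Y),\nu\rangle$, and set $A_\alpha=A_{n_\alpha}$. The Gauss equation and its trace are
\be\label{gauss}
\cR(X\wedge Y)=\sum_\alpha\epsilon_\alpha A_\alpha X\wedge A_\alpha Y,\qquad \mbox{Ric}=A_H-\sum_\alpha\epsilon_\alpha A_\alpha^2.
\ee
The Codazzi equation says that $\nabla h$ is totally symmetric.

\subsection{An algebraic obstruction}
Let $\sigma^\pm_{\min}$ and $\sigma^\pm_{\max}$ be the least and the greatest absolute values of the eigenvalues of $W^\pm$. The kernel count in the next lemma is the one behind the pseudo--nullity estimates of Agaoka and Kaneda \cite{AK}.
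\begin{lemma}\label{lemsing}
If $g$ is Ricci--flat and $A_\nu$ is singular for some non--zero $\nu\in N$, then
\be\label{pinch}
\sigma^-_{\min}\leq\sigma^+_{\max}\quad\mbox{and}\quad \sigma^+_{\min}\leq\sigma^-_{\max}.
\ee
\end{lemma}
\begin{proof}
Let $A_\nu Z=0$ with $Z\neq0$. The map $X\mapsto h(X,Z)$ takes values in the two--dimensional space $\nu^\perp$, so its kernel contains independent vectors $X,Y$. Set $\varphi=X\wedge Y$. By (\ref{gauss}) the two--form $\cR\varphi$ annihilates $Z$, and so it is simple. Thus $|W^+\varphi^+|=|W^-\varphi^-|$, while $|\varphi^+|=|\varphi^-|\neq0$.
\end{proof}
\begin{prop}\label{proppinch}
If a Ricci--flat four--manifold is isometrically immersed in Euclidean $\R^7$, then (\ref{pinch}) holds at every point.
\end{prop}
\begin{proof}
Otherwise $A_\nu$ is invertible for all $\nu\neq0$, and its signature is constant on the connected set $N\setminus\{0\}$. But (\ref{gauss}) shows that $A_H=\sum A_\alpha^2$ is then positive definite, and $A_{-H}$ is negative definite.
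\end{proof}
To apply this to ASD metrics we need $W^-$ to be invertible somewhere. The following is a Riemannian analogue of a theorem of Brans \cite{Br}.
\begin{lemma}\label{lembrans}
If $g$ is Ricci--flat and $\det W^-=0$ on an open set, then $W^-=0$ on this set.
\end{lemma}
\begin{proof}
If not, then on a smaller open set $W=W^-$ has eigenvalues $(\mu,-\mu,0)$ with $\mu\neq0$. Choose smooth eigenforms $K_1,K_2,K_3$ with $K_i^2=-\mbox{Id}$, and scale the inner product on $\Lambda^-$ to make them orthonormal. Write $\nabla K_3=\alpha_1\otimes K_1+\alpha_2\otimes K_2$. Differentiating $WK_3=0$ gives
\[
(\nabla W)K_3=-\mu(\alpha_1\otimes K_1-\alpha_2\otimes K_2).
\]
The first equation in (\ref{bianchi}) now reads $K_1\alpha_1=K_2\alpha_2$, so that $|\alpha_1|=|\alpha_2|$. Differentiating once more, and pairing with $K_3$, gives
\[
\langle(\nabla^a\nabla_aW)K_3,K_3\rangle=-2\langle\nabla^aK_3,(\nabla_aW)K_3\rangle=2\mu(|\alpha_1|^2-|\alpha_2|^2)=0.
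\]
By the second equation in (\ref{bianchi}) the left hand side equals $4\mu^2$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmASD}}
Suppose that an open set is immersed in $\R^{p,q}$ with $p+q=7$. Einstein metrics are analytic, so this set is not flat. By Lemma \ref{lembrans} we can shrink it so that $W^-$ is invertible. As $W^+=0$, the inequality (\ref{pinch}) fails. This disposes of $q=0$. In any signature, Lemma \ref{lemsing} shows that
\[
A_\nu\;\mbox{ is invertible for all }\;\nu\neq0.
\]
We shall find the possible shape operators from the Gauss equation, and then show that they violate the Codazzi equation.

\smallskip\noindent
{\em Step 1: $H=0$.} Give $T^3=T\oplus T\oplus T$ the non--degenerate form $b(u,v)=\sum\epsilon_\alpha g(u_\alpha,v_\alpha)$, let $\mathbb{H}=\R\oplus\Lambda^+$ act on it diagonally, and define
\be\label{mapa}
\mathbf{a}:T\rightarrow T^3,\qquad \mathbf{a}X=(A_1X,A_2X,A_3X).
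\ee
By (\ref{gauss}), the ASD condition says that $b(\mathbf{a}X,I\mathbf{a}Y)=0$ for all $I\in\Lambda^+$, and Ricci--flatness says that $b(\mathbf{a}X,\mathbf{a}Y)=g(A_HX,Y)$. Hence
\be\label{gram}
b(\xi\,\mathbf{a}X,\eta\,\mathbf{a}Y)=\mbox{Re}(\bar\xi\eta)\,g(A_HX,Y),\qquad \xi,\eta\in\mathbb{H}.
\ee
If $H\neq0$, the right hand side is a non--degenerate form on the $16$--dimensional space $\mathbb{H}\otimes T$, and it is pulled back from a $12$--dimensional space. This is impossible, so $H=0$.

\smallskip\noindent
{\em Step 2: the shape operators.} By (\ref{gram}) the $\mathbb{H}$--module generated by $\mathbf{a}(T)$ is totally null. Its real dimension is at most $6$ and is divisible by $4$, so it coincides with $\mathbf{a}(T)$. Thus for each $I\in\Lambda^+$ the endomorphism $A_\alpha^{-1}IA_\alpha$ does not depend on $\alpha$. Equivalently, all $A_\nu A_1^{-1}$ commute with $\Lambda^+$.

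These endomorphisms form a three--dimensional subspace of $\R\oplus\Lambda^-$ which contains the identity. It is spanned by $\mbox{Id}, K_2, K_3$, where $K_2,K_3\in\Lambda^-$ are anticommuting complex structures. Set $K_1=K_2K_3$. The symmetry of $A_1,K_2A_1$ and $K_3A_1$ implies that $A_1$ anticommutes with $K_2$ and $K_3$. Therefore $K_1A_1$ is skew and commutes with $\Lambda^-$, and so it is a non--zero multiple of a complex structure $I\in\Lambda^+$. We conclude that
\be\label{shape}
\{A_\nu:\nu\in N\}=I\Lambda^-.
\ee
The tensor $A_1\in\Lambda^+\otimes\Lambda^-$ has rank one and determines $I$ up to sign, so locally $I$ can be chosen smooth.

\smallskip\noindent
{\em Step 3: the Codazzi equation.} Fix a point, and a normal field $\nu$ which is non--zero and has vanishing normal derivative at this point. By (\ref{shape}) we have $A_\nu=I\kappa$, where $\kappa$ is a non--vanishing local section of $\Lambda^-$. At the given point complete $I_1=I$ to a quaternionic basis $I_1,I_2,I_3$ of $\Lambda^+$, and write $\nabla I=\alpha_2\otimes I_2+\alpha_3\otimes I_3$. Then
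\[
\nabla_XA_\nu=\sum_{j=1}^3I_j\beta_j(X),\qquad \beta_1=\nabla\kappa,\quad\beta_2=\alpha_2\otimes\kappa,\quad \beta_3=\alpha_3\otimes\kappa,
\]
where each $\beta_j(X)$ lies in $\Lambda^-$. The tensor $\nabla A_\nu$ is totally symmetric and trace--free. Hence $\sum_a(\nabla_{e_a}A_\nu)Be_a=0$ if $B$ is the identity or is skew. Setting $v_j=\sum_a\beta_j(e_a)e_a$ we obtain
\[
\sum_jI_jBv_j=0\qquad\mbox{for all}\;B\in\mathbb{H}.
\]
Take $B=\mbox{Id}$. Then take $B=I_2$ and multiply on the left by $I_2^{-1}$. This gives
\[
I_1v_1+I_2v_2+I_3v_3=0,\qquad -I_1v_1+I_2v_2-I_3v_3=0.
\]
Thus $v_2=\kappa\alpha_2$ vanishes, and so does $\alpha_2$, as $\kappa$ is invertible. In the same way $\alpha_3=0$. The Codazzi equation reduces to $\beta_1(X)Y=\beta_1(Y)X$. The tensor $g(\beta_1(X)Y,Z)$ is then symmetric in $X,Y$ and skew in $Y,Z$, and so it vanishes.

The point and $\nu$ were arbitrary, so $\nabla h=0$, and (\ref{gauss}) gives $\nabla W^-=0$. By (\ref{bianchi}) the three eigenvalues of $W^-$ have equal squares. Their sum is zero, so $W^-=0$. This contradiction proves the lower bound. The matching upper bounds were given in \S\ref{secTN} and \S\ref{secEH}. \qed

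\section{Toric instantons}
\subsection{The rod structure}\label{secrod}
We shall work in the usual setting of \cite{KL1, KL2, LS1}. A toric instanton is a simply connected, complete Ricci--flat four--manifold with an effective isometric $T^2$ action and the following two properties.

First, on the principal orbits the metric takes the Weyl form
\be\label{weyl}
g=\Omega^2(d\rho^2+dz^2)+\rho\,\Phi_{ij}d\phi^id\phi^j,\qquad\det\Phi=1,
\ee
where $(\rho,z)$ range over the half--plane $\rho>0$. The fixed points divide the axis $\rho=0$ into rods. Above each finite rod lies a two--sphere, the {\em rod sphere}, which is fixed by a circle subgroup.

Second, the end is ALE, ALF or AF. By this we mean that $g$ differs from one of the $T^2$--invariant models
\[
dr^2+r^2g_{S^3/\Gamma},\qquad dr^2+r^2(d\theta^2+\sin^2\theta\, d\phi^2)+(d\tau+2n\cos\theta\, d\phi)^2
\]
by a tensor whose $j$th derivatives are $o(r^{-j})$ for $j\leq 2$. The identifications of $(\tau,\phi)$ may be twisted.

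We only need one consequence of the asymptotics:
\be\label{decay}
\frac{|\mbox{Riem}|}{|\nabla\log\rho|^2}\rightarrow0\quad\mbox{at the axis and at infinity.}
\ee
Indeed, near the interior of a rod $\rho$ is a smooth positive multiple of the distance to it, and near a fixed point it is a smooth positive multiple of the product of the two radial normal coordinates. So $|\nabla\log\rho|\rightarrow\infty$ there. At infinity $|\mbox{Riem}|=o(r^{-2})$, while $\p_r\log\rho$ is half the trace of $\mathcal{L}_{\p_r}g$ over the tangent plane of the orbit. Thus $r\p_r\log\rho$ tends uniformly to its model value, which is $2$ or $1$.

Let $\Sigma$ be a rod sphere of self--intersection $k$. Choose an oriented orthonormal frame with $e_1,e_2$ tangent to $\Sigma$, and set
\be\label{omegapm}
\omega_\pm=\frac{1}{\sqrt2}(e_1\wedge e_2\pm e_3\wedge e_4).
\ee
The circle which fixes $\Sigma$ preserves $\omega_\pm$, and rotates their orthogonal complements in $\Lambda^\pm$. Therefore $W^\pm$ has eigenvalues $(2\lambda_\pm,-\lambda_\pm,-\lambda_\pm)$ along $\Sigma$, with $\omega_\pm$ as the first eigenform. The condition (\ref{pinch}) becomes
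\be\label{pinchD}
|\lambda_-|\leq2|\lambda_+|\quad\mbox{and}\quad|\lambda_+|\leq2|\lambda_-|.
\ee
The sphere $\Sigma$ is totally geodesic, so its tangent and normal bundles have curvatures $\lambda_++\lambda_-$ and $\lambda_+-\lambda_-$. These integrate to $4\pi$ and $2\pi k$, and so
\be\label{GB}
\int_\Sigma\lambda_\pm=\pi(2\pm k).
\ee
To compare (\ref{pinchD}) with (\ref{GB}) we need to control the signs of $\lambda_\pm$.

\subsection{The Yang equation and the sign of the curvature}
Maximum principles for the Weyl curvature of toric Einstein metrics have been used by Li and Sun \cite{LS2}, who also bound the self--intersections of rod spheres. We claim no priority for the following lemma, and give a direct proof.
\begin{lemma}\label{lemsign}
On every rod sphere of a toric instanton $\lambda_+\geq0$ and $\lambda_-\geq0$.
\end{lemma}
\begin{proof}
Regard $\Phi$ as a map to the hyperbolic plane with the metric $\frac12\mbox{Tr}(\Phi^{-1}d\Phi)^2$ of curvature $-1$. The pull--back of the tangent bundle is a Hermitian line bundle with a connection $D$. The Ricci--flat condition implies the Yang equation
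\be\label{yang}
D_z\Phi_z+D_\rho\Phi_\rho+\rho^{-1}\Phi_\rho=0.
\ee
Set $P=\rho(\Phi_z-i\Phi_\rho)$ and $Q=\rho(\Phi_z+i\Phi_\rho)$.

Let $E_1=\Omega^{-1}\p_z$ and $E_2=\Omega^{-1}\p_\rho$, and let $E_3,E_4$ be an orthonormal frame of a principal orbit. The orbit is flat, has flat normal bundle, and its shape operators are $S_a=-\frac12\big(E_a(\log\rho)+\Phi^{-1}E_a(\Phi)\big)$. Its Gauss and Ricci equations give
\begin{align*}
\langle\cR(E_3\wedge E_4),E_3\wedge E_4\rangle&=-\det S_1-\det S_2=\frac{|\Phi_z|^2+|\Phi_\rho|^2-\rho^{-2}}{4\Omega^2},\\
\langle\cR(E_3\wedge E_4),E_1\wedge E_2\rangle&=\pm\frac{\mbox{Im}(\overline{\Phi}_z\Phi_\rho)}{2\Omega^2}.
\end{align*}
Let $\mu_\pm=\langle W^\pm\chi_\pm,\chi_\pm\rangle$, where $\chi_\pm=(E_1\wedge E_2\pm E_3\wedge E_4)/\sqrt2$. These two numbers are the sum and the difference of the last two expressions, so
\be\label{mu}
\{\mu_+,\mu_-\}=\frac14|\nabla\log\rho|^2\,\big\{|P|^2-1,\;|Q|^2-1\big\}.
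\ee
By (\ref{decay}), $|P|$ and $|Q|$ tend to $1$ at the axis and at infinity. We shall show that they never exceed $1$.

Set $\zeta=z+i\rho$. Equation (\ref{yang}) is equivalent to
\[
D_{\bar\zeta}P=\frac{i}{4\rho}(P+Q),\qquad D_\zeta Q=-\frac{i}{4\rho}(P+Q).
\]
Where $P\neq0$, put $u=\log|P|$, $t=Q/P$ and $\beta=D_{\bar\zeta}P/P=i(1+t)/(4\rho)$. Then $D_\zeta P/P=2u_\zeta-\bar\beta$, which gives
\[
t_\zeta=-\frac{i}{4\rho}(1+2t+|t|^2)-2tu_\zeta,\qquad \beta_\zeta=\frac{|t|^2-1}{16\rho^2}-\frac{it}{2\rho}u_\zeta.
\]
The curvature of $D$ contributes the Jacobian of $\Phi$ to the Laplacian of $u$, so that
\begin{align}
u_{zz}+u_{\rho\rho}&=4\,\mbox{Re}\,\beta_\zeta+\frac{|P|^2-|Q|^2}{4\rho^2}\nonumber\\
&=\frac{(1-|t|^2)(|P|^2-1)}{4\rho^2}-\frac2\rho\,\mbox{Re}(itu_\zeta).\label{bochner}
\end{align}
Reversing the orientation of the hyperbolic plane interchanges the roles of $|P|$ and $|Q|$.

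Suppose that $w=\log\max(|P|,|Q|)$ exceeds $2\delta>0$ somewhere. The set $\mathcal{K}=\{w\geq\delta\}$ is compact in the open half--plane. Choose $c>\max_{\mathcal{K}}\rho^{-1}$, and then $\varepsilon>0$ with $\varepsilon e^{cz}<\delta$ on $\mathcal{K}$. The maximum of $w+\varepsilon e^{cz}$ over $\mathcal{K}$ is attained at an interior point, where we can assume that $|P|\geq|Q|$. This point is a local maximum of $u+\varepsilon e^{cz}$, so
\[
2|u_\zeta|=\varepsilon ce^{cz},\qquad u_{zz}+u_{\rho\rho}\leq-\varepsilon c^2e^{cz}.
\]
As $|t|\leq1$ and $|P|>1$, the identity (\ref{bochner}) gives $u_{zz}+u_{\rho\rho}\geq-\varepsilon ce^{cz}/\rho$. This contradicts the choice of $c$. Thus $\mu_\pm\leq0$ by (\ref{mu}).

Now approach a point of $\Sigma$, other than the two fixed points, along a normal geodesic. The tangent plane of the orbit converges to a plane spanned by one tangent and one normal vector of $\Sigma$. Hence $\chi_\pm$ converge to unit forms orthogonal to $\omega_\pm$, and $\mu_\pm\rightarrow-\lambda_\pm$. The lemma follows by continuity.
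\end{proof}

\subsection{Proof of Theorem \ref{thmtoric}}
Suppose that every point of a rod sphere $\Sigma$ has a neighbourhood which immerses in Euclidean $\R^7$. By Proposition \ref{proppinch} and Lemma \ref{lemsign} we have $0\leq\lambda_\pm\leq2\lambda_\mp$ on $\Sigma$. Integrating, and using (\ref{GB}), yields
\[
2+|k|\leq2(2-|k|),
\]
and so the integer $k$ vanishes. Thus a rod sphere with $k\neq0$ contains a point of Euclidean class at least $4$.

The manifold $M$ retracts onto the chain of its rod spheres. If it is not spin, then one of these spheres has odd self--intersection. This is the case for Taub--bolt, and for the manifolds $X_n$, $n\geq 2$, of \cite{LS1}, where $X_2$ carries the Chen--Teo instanton. The last assertion of the theorem now follows from Proposition \ref{propR8} and Theorem \ref{thmASD}. \qed

\section{Other developments}
\subsection{Einstein--Maxwell instantons}
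LeBrun \cite{LeB} constructed $U(2)$--invariant scalar--flat K\"ahler metrics on $\mathcal{O}(-k)$. The case $k=1$ is the Burns metric, which embeds in $\R^7$ \cite{DT}, and $k=2$ is Eguchi--Hanson. The other members are not Ricci--flat, so we need a substitute for Proposition \ref{proppinch}. It is a variant of the flat bilinear form arguments used for real K\"ahler submanifolds \cite{DaT}.
\begin{lemma}\label{lemkahler}
At each point of a K\"ahler surface isometrically immersed in Euclidean $\R^7$ there is a simple bivector $\varphi\neq0$ with $|(\cR\varphi)^+|\geq|(\cR\varphi)^-|$.
\end{lemma}
\begin{proof}
Let $I_1$ be the complex structure, and complete it to a quaternionic basis of $\Lambda^+$. If the map (\ref{mapa}) has a kernel, then $\cR$ annihilates a non--zero simple bivector, and we are done. So let $\mathbf{a}$ be injective.

The curvature operator takes values in $(1,1)$--forms. By (\ref{gauss}), $\mathbf{a}(T)$ is isotropic for the complex symplectic form on $T^3\cong\C^6$ whose real and imaginary parts are given by $I_2$ and $I_3$. The complex span of $\mathbf{a}(T)$ is also isotropic, so its real dimension is at most $6$. Hence $\mathbf{a}Y=I_1\mathbf{a}X$ for some non--zero $X,Y$, which must be independent. The bivector
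\[
\psi=\cR(X\wedge Y)=\sum_\alpha A_\alpha X\wedge I_1A_\alpha X
\]
is a non--negative $(1,1)$--form, and so $\psi\wedge\psi\geq0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thmLB}]
The zero section $\Sigma$ is a holomorphic sphere of self--intersection $-k$, and it is fixed by the rotation of the fibres. In the notation (\ref{omegapm}), this symmetry and the scalar--flat K\"ahler condition give
\[
\cR\omega_+=\gamma\,\omega_-,\qquad\cR\omega_-=\gamma\,\omega_++2\lambda\,\omega_-,
\]
with $\cR=0$ on the complement of $\omega_+$ in $\Lambda^+$, and $\cR=-\lambda$ on the complement of $\omega_-$ in $\Lambda^-$. The functions $\gamma,\lambda$ are constant, as $U(2)$ is transitive on $\Sigma$. The tangent and normal curvatures of $\Sigma$ are $\gamma+\lambda$ and $-\lambda$, so
\[
\lambda\,\mbox{Area}(\Sigma)=2\pi k,\qquad\gamma\,\mbox{Area}(\Sigma)=2\pi(2-k).
\]
If $k>1$ then $|\gamma|<\lambda$. Let $\varphi$ be simple with $|\varphi^\pm|=1$, and set $c_\pm=\langle\varphi,\omega_\pm\rangle$. Then
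\[
|(\cR\varphi)^-|^2-|(\cR\varphi)^+|^2=(2\lambda c_-+\gamma c_+)^2+\lambda^2(1-c_-^2)-\gamma^2c_-^2.
\]
If $|c_-|\leq1/2$ this is at least $\lambda^2/2$. If $|c_-|>1/2$ it is strictly greater than
\[
\lambda^2\big((2|c_-|-1)^2+1-2c_-^2\big)=2\lambda^2(1-|c_-|)^2\geq0.
\]
Lemma \ref{lemkahler} therefore rules out an immersion near any point of $\Sigma$.
\end{proof}

\subsection{Euclidean Kerr}
The Kerr instanton has a single rod sphere with $k=0$, so Theorem \ref{thmtoric} does not apply. However in Boyer--Lindquist coordinates $W^\pm$ have eigenvalues $(2\lambda_\pm,-\lambda_\pm,-\lambda_\pm)$ with $\lambda_\pm=m(r\mp a\cos\theta)^{-3}$, where $r\geq r_+=m+\sqrt{m^2+a^2}$. The condition (\ref{pinchD}) fails at the poles of the rod sphere if
\[
(r_++|a|)^3>2(r_+-|a|)^3.
\]
In particular there is no isometric immersion in Euclidean $\R^7$ if $|a|\geq m/4$.

\subsection{Nine dimensions, and the remaining cases}
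At a point of a principal orbit, the Euclidean class of any toric instanton is at most $5$. This follows from the standard device of winding rapidly around small circles. Choose a basis of Killing vectors such that the matrix $\rho\Phi$ in (\ref{weyl}) equals $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ at the point, and set $\phi^3=\phi^1+\phi^2$. Nearby the orbit metric is $\sum_{j=1}^3c_j^2(d\phi^j)^2$ with positive analytic functions $c_j(\rho,z)$. The map $(\varepsilon c_je^{i\phi^j/\varepsilon})$ to $\C^3$ induces this metric together with the term $\varepsilon^2\sum dc_j^2$. For small $\varepsilon$ the remainder
\[
\Omega^2(d\rho^2+dz^2)-\varepsilon^2\sum_jdc_j^2
\]
is an analytic Riemannian metric in two dimensions, and it embeds locally in $\R^3$ by the Janet--Cartan theorem.

The failure of (\ref{pinch}) is an open condition. The Chen--Teo and Li--Sun instantons therefore have open sets of Euclidean class $4$ or $5$, and we have not decided between these values. The same two values remain possible for the Euclidean class of Eguchi--Hanson, as its eight--dimensional embedding is Lorentzian. Our obstructions say nothing about slowly rotating Kerr metrics, and Theorems \ref{thmtoric} and \ref{thmLB}, unlike Theorem \ref{thmASD}, are proved only for a Euclidean ambient space.

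\end{document}
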